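\documentclass[parskip=never,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Csc}{\mathfrak{C}^{\mathbf{sc}}}
\newcommand{\Nsc}{\mathrm{N}^{\mathbf{sc}}}
\newcommand{\Fib}{\mathbb{F}\mathrm{ib}^{01}}
\newcommand{\Bicat}{\mathbb{B}\mathrm{icat}_\infty}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
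\DeclareMathOperator*{\colim}{colim}

\title{On straightening local fibrations of $(\infty,2)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Abell\'an's straightening theorem: for every scaled simplicial set $S$, the $(\infty,2)$-category of $(0,1)$-fibrations over $S$ is equivalent to that of functors from $S$ to the $(\infty,2)$-category of $(\infty,2)$-categories. We realise unstraightening as a lax colimit, which is a left Quillen functor for formal reasons. We show that it is a Quillen equivalence by filling open boxes, writing down one deformation retraction, and gluing. The equivalence is natural in $S$ and enriched over $(\infty,2)$-categories. As an application, we obtain a criterion for other straightening functors to be Quillen equivalences.
\end{abstract}

\tableofcontents

\section{Introduction}

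Much recent work on $(\infty,2)$-categories depends on describing a lax functor by a fibration instead of listing its coherence data. Here are two examples.
\begin{itemize}
\item In \cite{HHLN}, locally coCartesian fibrations over a product provide a calculus of mates for diagrams of $\infty$-categories.
\item In \cite{AGH}, their 2-dimensional analogues are used to straighten lax transformations and to characterise adjoints in functor $(\infty,2)$-categories.
\end{itemize}

Let us recall how this description works. A locally coCartesian fibration $X\to S$ has a fibre $X_s$ over each vertex, a transport functor $u_*$ over each edge, and a comparison $w_*\Rightarrow v_*u_*$ over each triangle with edges $u,v,w$. A scaling of $S$ selects triangles whose comparison must be invertible. Lurie proved that such fibrations classify functors from the scaled simplicial set $S$ to $\infty$-categories \cite[Theorem 3.8.1]{Lur}. Abell\'an introduced $(0,1)$-fibrations over $S$, whose fibres are $\infty$-bicategories, and extended the classification to them \cite[Theorem 4]{Ab}. Our purpose is to give a simpler proof of this classification, in the following form.

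\begin{thm}\label{thm:main}
For every scaled simplicial set $S$ there is a Quillen equivalence, enriched over marked-scaled simplicial sets,
\[
M_S:\Fun(\Csc[S],\mathrm{Set}_\Delta^{\mathbf{ms}})\rightleftarrows(\mathrm{Set}_\Delta^{\mathbf{mb}})_{/S}:\Gamma_S
\]
between the projective model structure and the model structure for $(0,1)$-fibrations. For fibrant $X$ there are natural equivalences $\Gamma_S(X)(s)\to X_s$. The right adjoint induces an equivalence of $\infty$-bicategories, natural in $S$,
\[
\Fib(S)\xrightarrow{\ \simeq\ }\Fun(S,\Bicat).
\]
\end{thm}

The base need not be fibrant. The equivalences of \cite{Ab} between local (or $\mathcal U$-local) fibrations and oplax unital functors are the cases where $S$ is an $\infty$-bicategory with a smaller scaling.

In \cite{Ab}, as in \cite{Lur}, straightening is the left adjoint. It is built from a Gray cylinder whose mapping posets carry a delicate scaling. A long combinatorial analysis shows that it is left Quillen. It must then be computed over a point and over a simplex, and the general case uses homotopy limits of enriched categories.

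We avoid these steps by making \emph{unstraightening} the left adjoint. The object $M_SF$ is the lax colimit of $F$, with weight $P_S(s)=\mathfrak C[S*\{\infty\}](s,\infty)$. Thus $\Gamma_S(X)(s)=\Map_S(P_S(s),X)$, and the adjunction is automatically Quillen. Three things remain to be shown.
\begin{itemize}
\item[i)] The weight $P_S(s)$ is obtained from a point by filling open boxes, so $\Gamma_S(X)(s)\simeq X_s$.
\item[ii)] Over a simplex, the homotopy $T\subseteq T\cup\{k\}$ shows that $M_SF$ is already a fibration with fibres $F(s)$, up to bicategorical equivalence.
\item[iii)] These fibrations can be glued, one simplex of $S$ at a time.
\end{itemize}
The proof takes from \cite{Ab} only the model categories in which the theorem is stated, which we recall in Section~\ref{sec:model}. The further facts about fibrations that we need are proved in Section~\ref{sec:local}. We do not invoke any straightening theorem. Like \cite{Ab}, we do use the model structure on scaled simplicial sets, so we do not claim to be logically independent of \cite{Lur}.

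Several of the ideas have earlier sources. Over a simplex, $M_S$ is the mapping simplex of \cite{Lur} and \cite{Ab}, and Section~\ref{sec:local} reproves special cases of results of \cite{GHLb} and \cite[Section 4]{Ab}. Unstraightening is identified with a lax colimit in \cite{GHN}. Homotopy colimits are used as left Quillen equivalences for left fibrations in \cite{HM}; see also \cite{Sha} and \cite{HHR} for (co)Cartesian fibrations. Step i) is close to the lifting of lax cocones by Riehl and Verity \cite{RV}. Step iii) uses the equivalence extension argument from the proof of univalence \cite{KL}. For other approaches, see \cite{Nui} and \cite{AS} for fibrations whose (co)Cartesian edges compose, and \cite[Appendix B]{AMGR} and \cite{Blo} for local fibrations in terms of Segal objects.

\subsection*{Other straightening functors}
As an application we show that any reasonable left Quillen straightening functor is an equivalence.

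\begin{thm}\label{thm:other}
Suppose given left Quillen functors
$L_S:(\mathrm{Set}_\Delta^{\mathbf{mb}})_{/S}\to\Fun(\Csc[S],\mathrm{Set}_\Delta^{\mathbf{ms}})$
for all $S$, natural isomorphisms $L_Sf_!\cong f_!L_{S'}$ for $f:S'\to S$ which are compatible with composition, and a natural weak equivalence $L_{\Delta^0}(K)\to K$ for marked-scaled $K$. Then every $L_S$ is a left Quillen equivalence.
\end{thm}

For the particular functor $\mathbb S\mathrm t_S$ of \cite{Ab}, these hypotheses are the preliminary results of Section 5 there, which we do not reprove. Theorem~\ref{thm:main} does not depend on them.

\section{Preliminaries}

We collect here the standard results that we use. Faces of a simplex are named by their vertices.

\begin{definition}
A \emph{scaled simplicial set} is a simplicial set with a set of \emph{thin} triangles containing the degenerate ones. Let $\OO^n=\mathfrak C[\Delta^n]$, so that $\OO^n(i,j)$ is the nerve of the poset of subsets of $[n]$ with minimum $i$ and maximum $j$. A triangle $\tau$ of $K$ gives an edge $[\tau]:\tau_{02}\to\tau_{12}\tau_{01}$ in a mapping object of $\mathfrak C[K]$. The marked simplicial category $\Csc[K]$ is obtained by marking all horizontal composites of edges $[\tau]$ with $\tau$ thin. The right adjoint of $\Csc$ is denoted $\Nsc$.
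\end{definition}

\begin{theorem}[{\cite[Sections 3.1 and 4.2]{Lur}, \cite[Theorem 5.1]{GHLa}}]\label{thm:scaled}
Scaled simplicial sets form a Cartesian model category whose cofibrations are the monomorphisms. The functor $\Csc$ is a left Quillen equivalence to marked simplicial categories, and it preserves finite products up to weak equivalence. The fibrant objects, called \emph{$\infty$-bicategories}, are those admitting extensions along:
\begin{itemize}
\item[a)] $\Lambda^n_i\subset\Delta^n$ for $0<i<n$, with $\{i-1,i,i+1\}$ thin;
\item[b)] the map that adds $014$ and $034$ to the scaling $\{024,123,013,134,012\}$ of $\Delta^4$;
\item[c)] $\Lambda^n_0\subset\Delta^n$ for $n\geq3$, with $01$ collapsed and $01n$ thin.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:tools}
Two elementary facts will be used repeatedly.
\begin{itemize}
\item[(I)] In a model category, let $A\to B$ be a cofibration of cofibrant objects and $f:X\to Y$ a weak equivalence of fibrant objects. Then $u:A\to X$ extends to $B$ if and only if $fu$ does \cite[A.2.3.1]{HTT}.
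\item[(P)] Write $i=(i,0)$ and $i'=(i,1)$. The prism $\Delta^k\times\Delta^1$ is obtained from $\partial\Delta^k\times\Delta^1\cup\Delta^k\times\{0\}$ by attaching, for $i=k,\dots,0$ in turn, the simplex $(0,\dots,i,i',\dots,k')$ along $\Lambda^{k+1}_i$.
\end{itemize}
\end{remark}

\begin{remark}
Let $hK$ denote $\Csc[K]$ regarded as enriched in the homotopy category of $\infty$-categories, and write $K(x,y)$ for its mapping objects. The functor $h$ detects weak equivalences and preserves finite products. In particular, a map $K\times\Delta^1\to L$ gives an enriched natural transformation.

If $K$ is fibrant, every arrow of $hK$ is represented by an edge. Choose a weak equivalence $K\to\Nsc\D$ with $\D$ fibrant. By (I), a triangle $\tau$ is thin if and only if $[\tau]$ is invertible in $\D$. Every $3$-simplex gives a relation between $2$-morphisms of $\D$,
\begin{equation}\label{eq:tetra}
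([123]\cdot 01)\circ[013]\simeq(23\cdot[012])\circ[023].
\end{equation}
\end{remark}

A \emph{string} from $x$ to $y$ in a simplicial set $K$ is a sequence $w=(\sigma_1,\dots,\sigma_r)$ of simplices of dimensions $n_i>0$, joined last vertex to first vertex, which starts at $x$ and ends at $y$. It determines a map from the cube $C_w=\prod_i\OO^{n_i}(0,n_i)$ to $\mathfrak C[K](x,y)$. We call $w$ \emph{nondegenerate} if every $\sigma_i$ is.

\begin{proposition}[{\cite[Corollary 4.8]{DS}}]\label{prop:DS}
Every simplex of $\mathfrak C[K](x,y)$ comes from a unique pair consisting of a nondegenerate string $w$ and a simplex of $C_w$ not contained in $\partial C_w$.
\end{proposition}

\begin{remark}\label{rem:full}
Let $K$ be a scaled simplicial set with a map to $\Delta^n$. A string whose ends lie over an interval $J\subseteq[n]$ lies entirely over $J$. Hence $h(K|_{\Delta^J})$ is a full subcategory of $hK$. Note also that isomorphic objects of $hK$ lie in the same fibre.
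\end{remark}

\section{The model structure}\label{sec:model}

This section recalls the setting in which Theorem~\ref{thm:main} is stated, following \cite[Section 3]{Ab}.

\begin{definition}
A \emph{marked biscaled} simplicial set has sets of \emph{marked} edges, \emph{lean} triangles and \emph{thin} triangles. Each set contains the degenerate simplices, and thin triangles are lean. A map is an \emph{MB-fibration} if it has the right lifting property against:
\begin{itemize}
\item[(A1)] the maps a) of Theorem~\ref{thm:scaled}, with lean in place of thin;
\item[(A2)] the map b) of Theorem~\ref{thm:scaled}, with lean in place of thin;
\item[(A3)] $\Lambda^n_0\subset\Delta^n$ for $n\geq2$, with $01$ marked and $01n$ thin;
\item[(A4)] $\{0\}\subset\Delta^1$, with $01$ marked;
\item[(S1)] the map that marks $02$ in a thin triangle with $01$ and $12$ marked;
\item[(S2)] the map that makes a lean triangle thin;
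\item[(E)] the maps that mark all edges of a Kan complex whose triangles are all thin.
\end{itemize}
We regard a scaled simplicial set $S$ as having all edges marked and all triangles lean. We write $\B_S=(\mathrm{Set}_\Delta^{\mathbf{mb}})_{/S}$ for the category of marked biscaled simplicial sets over it. A \emph{$(0,1)$-fibration} is an MB-fibration $X\to S$.
\end{definition}

Let $\V=\mathrm{Set}_\Delta^{\mathbf{ms}}$ be the category of scaled simplicial sets with a marking. It is a combinatorial Cartesian model category, Quillen equivalent to scaled simplicial sets. Its cofibrations are the monomorphisms, and its fibrant objects are the $\infty$-bicategories with their equivalences marked. We view $K\in\V$ as marked biscaled, with lean equal to thin. For $A\in\B_S$ we put $K\otimes A=K\times A$, and we let $\Map_S(A,-):\B_S\to\V$ be right adjoint to $-\otimes A$.

\begin{theorem}[{\cite[Theorem 1 and Section 3]{Ab}}]
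The category $\B_S$ is a combinatorial model category whose cofibrations are the monomorphisms and whose fibrant objects are the $(0,1)$-fibrations. For fibrant $X$ each $\Map_S(A,X)$ is fibrant, and the weak equivalences are the maps inverted by all these functors $\Map_S(-,X)$. The maps \emph{(A1)--(E)} are trivial cofibrations.
\end{theorem}

\begin{remark}
Since $\Map_S(K\otimes A,X)\cong\Fun(K,\Map_S(A,X))$, the tensor preserves weak equivalences in each variable. Thus $\B_S$ is a $\V$-enriched model category. For $f:S'\to S$, the isomorphism $\Map_S(f_!A,X)\cong\Map_{S'}(A,f^*X)$ shows that $f_!$ preserves weak equivalences.
\end{remark}

\begin{definition}
We regard marked simplicial sets as objects of $\V$ with all triangles thin. Put $\C_S=\Csc[S]$, and let $\F_S=\Fun(\C_S,\V)$ be the category of enriched functors, with the projective model structure. Let $(-)^\circ$ denote the marked simplicial category of fibrant-cofibrant objects, whose mapping objects consist of the simplices with only thin triangles. Then $\Fib(S)=\Nsc(\B_S^\circ)$ and $\Bicat=\Nsc(\V^\circ)$.
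\end{definition}

\section{Local fibrations}\label{sec:local}

We now describe the $(0,1)$-fibrations over a \emph{scaled simplex}, meaning $\Delta^n$ with an arbitrary scaling. For $X\in\B_S$, let $\ul X$ be the scaled simplicial set whose thin triangles are the lean triangles of $X$. A simplicial set $A$ over $S$ always receives the pulled back scaling, and $X|_A$ denotes the pullback of $X$.

\begin{lemma}\label{lem:tetra}
Let $X$ be fibrant over a scaled simplex. Then $\ul X$ is an $\infty$-bicategory. Moreover, let $\rho$ be a $3$-simplex of $X$ whose face $012$ is lean.
\begin{itemize}
\item[i)] If $123$ is lean, then $013$ is lean if and only if $023$ is.
\item[ii)] If $01$ is marked, $013$ and $023$ are lean, and $123$ lies in a fibre, then $123$ is lean.
\end{itemize}
\end{lemma}

\begin{proof}
The extensions a)--c) exist in the base, and they lift by (A1)--(A3) and (S2). Part i) follows from \eqref{eq:tetra}.

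In ii) all triangles involved lie over degenerate ones, so lean means thin. Let $\alpha=\rho_{123}$, and choose a lean triangle $\beta$ with the same two short edges. Fill the inner horn formed by $\rho_{012}$, $\rho_{023}$ and $\beta$ to a $3$-simplex $\rho'$. All its faces are lean by i). We build a $4$-simplex with faces
\[
0123=\rho,\qquad 0124=\rho',\qquad 0234=s_2(\rho_{023}),
\]
using (A3) first to fill $0134$ and then to fill the whole simplex. Put $\gamma=134$. Relation \eqref{eq:tetra} for the face $1234$ shows that $[\alpha]\circ[\gamma]\simeq[\beta]$ is invertible. The face $0134$ again satisfies the hypotheses of ii), so $[\gamma]\circ[\gamma']$ is invertible for some $\gamma'$. Hence $[\gamma]$ and $[\alpha]$ are invertible.
\end{proof}

\begin{lemma}\label{lem:box}
Let $X\to Y$ be an MB-fibration between fibrant objects over a scaled $n$-simplex, and let $K\to L$ be a monomorphism of scaled simplicial sets. Suppose given compatible maps
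\[
K\times\Delta^1\cup L\times\{0\}\to\ul X,\qquad L\times\Delta^1\to\ul Y,
\]
which send the edges $\{v\}\times\Delta^1$ to marked edges, with $L\times\{1\}$ lying over $n$. Then there is a lift $L\times\Delta^1\to\ul X$ which sends all edges $\{v\}\times\Delta^1$ to marked edges.
\end{lemma}

\begin{proof}
It suffices to add one simplex to $K$, or to make one triangle thin. For a vertex use (A4). For a minimally scaled $k$-simplex with $k\geq1$ use (P). The inner horns are filled by (A1), since $(i-1,i,i')$ is thin in the product. The last horn is filled by (A3), since $(0,0',k')$ is thin in the product and lies over a degenerate triangle. If $k=1$ both fillers are lean. If $k\geq2$ the prism has no new nondegenerate thin triangles.

When a triangle $012$ is made thin, we must check that $012'$, $01'2'$ and $0'1'2'$ have lean images. Apply Lemma~\ref{lem:tetra} i) to $0122'$ and $011'2'$, and then ii) to $00'1'2'$.
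\end{proof}

\begin{definition}
Let $K$ be a scaled simplicial set over $\Delta^n$. An arrow $e:x\to y$ of $hK$ is \emph{locally coCartesian} if $e^*:K(y,z)\to K(x,z)$ is an equivalence for all $z$ in the same fibre as $y$.
\end{definition}

This property is invariant under isomorphism of arrows. By the Yoneda lemma, a locally coCartesian arrow is determined up to isomorphism by its source and its image in $\Delta^n$.

\begin{lemma}\label{lem:retract}
Let $K$ be a scaled simplicial set over $\Delta^n$. Let $H:K\times\Delta^1\to K$ be a homotopy from the identity to a retraction $r$ onto the fibre $K_n$, constant on that fibre. If $e=H|_{\{x\}\times\Delta^1}$ and $r(e)$ is degenerate, then $e$ is locally coCartesian.
\end{lemma}

\begin{proof}
For $z\in K_n$ consider $r:K(x,z)\to K(rx,z)$. Naturality of $H$ gives $e^*\circ r=\mathrm{id}$. Since $r$ is the identity on the full subcategory $hK_n$, functoriality gives $r\circ e^*=r(e)^*=\mathrm{id}$.
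\end{proof}

\begin{lemma}\label{lem:horn}
Let $K$ be an $\infty$-bicategory and $m\geq2$. Give $\Lambda^m_0\subset\Delta^m$ the scaling $\{01m\}$. Let $u:\Lambda^m_0\to K$ have first edge $e:x\to y$ and last vertex $z$. If $e^*:K(y,z)\to K(x,z)$ is an equivalence, then $u$ extends to $\Delta^m$.
\end{lemma}

\begin{proof}
By (I) we may take $K=\Nsc\D$. Put $C=\OO^m(1,m)$. Then $\OO^m(0,m)=C\times\Delta^1$, where the last coordinate records whether a subset contains $1$. The edge $\{c\}\times\Delta^1$ at the initial vertex $c$ of $C$ is marked. The rigidification of the horn differs from $\OO^m$ only in these two mapping objects, which are replaced by $\partial C$ and $E=\partial C\times\Delta^1\cup C\times\{0\}$. So we must extend a map into the arrow $e^*:\D(y,z)\to\D(x,z)$ along the projective cofibration of arrows
\[
(\partial C\times\{1\}\to E)\longrightarrow(C\times\{1\}\to C\times\Delta^1).
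\]
By (I) in the arrow category, we may replace $e^*$ by the identity of $\D(x,z)$. It remains to extend $E\to\D(x,z)$ to $C\times\Delta^1$. For $m=2$ take a degenerate edge. Otherwise use (P). Every simplex of $C$ outside $\partial C$ starts at $c$, so each outer horn begins with an equivalence and has a filler \cite[1.2.4.3]{HTT}.
\end{proof}

\begin{proposition}\label{prop:simplex}
An object $X$ over a scaled simplex is fibrant if and only if:
\begin{itemize}
\item[i)] $\ul X$ is an $\infty$-bicategory, and lean triangles over thin triangles are thin;
\item[ii)] the marked edges are exactly the locally coCartesian ones;
\item[iii)] for $i\leq j$, each vertex over $i$ is the source of a locally coCartesian arrow over $ij$;
\item[iv)] if $ijk$ is thin, composites of locally coCartesian arrows over $ij$ and $jk$ are locally coCartesian.
\end{itemize}
In that case, if $ijk$ is thin and $e:x\to y$ is marked over $ij$, then $e^*:\ul X(y,z)\to\ul X(x,z)$ is an equivalence for every $z$ over $k$.
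\end{proposition}

\begin{proof}
Let $X$ be fibrant. Then i) holds by Lemma~\ref{lem:tetra} and (S2). Let $e$ be marked over $ij$. If $i=j$, it is an equivalence in the fibre $X_j=\Map_S(\{j\},X)$. If $i<j$, restrict to $[0,j]$, so that $j$ is the last vertex. Take the constant homotopy on $X_j$ and the homotopy $e\circ\max:\Delta^1\times\Delta^1\to\ul X$ on $e$. Lemma~\ref{lem:box}, with $Y=S$ and $L=\ul X$, extends these to a deformation retraction onto $X_j$. So $e$ is locally coCartesian by Lemma~\ref{lem:retract}.

By (A4) and (A3), any edge $e$ is the composite, through a thin triangle, of a marked edge and an edge $v$ in a fibre. If $e$ is locally coCartesian, then $v$ is an equivalence, so $e$ is marked by (E) and (S1). This proves ii). Now iii) follows from (A4), and iv) from (A1), (S2) and (S1).

Conversely, assume i)--iv). For the last assertion, choose a locally coCartesian $e':y\to y'$ over $jk$. Both $e'^*$ and $(e'e)^*$ are equivalences for targets over $k$, hence so is $e^*$. Lemma~\ref{lem:horn} now gives (A3), and i) gives (A1) and (A2). The fillers lie over the prescribed simplices, since maps to $\Delta^n$ are determined on vertices. The remaining lifting properties are immediate from i)--iv).
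\end{proof}

\begin{corollary}\label{cor:local}
Let $S$ be arbitrary. Suppose that $X\in\B_S$ has fibrant pullback along every $\Delta^n\to S$.
\begin{itemize}
\item[i)] In a thin triangle of $X$ with $01$ marked, $12$ is marked if and only if $02$ is.
\item[ii)] The object $X$ is fibrant.
\end{itemize}
\end{corollary}

\begin{proof}
For i), pull back to the thin $2$-simplex and use the last assertion of Proposition~\ref{prop:simplex}.

For ii), only (E) needs an argument, because the other maps have a simplex as target. After pulling back, we may assume that $S$ is a Kan complex with all triangles thin. Let $X'\subseteq X$ consist of the simplices whose triangles are all lean. By (A1) and Lemma~\ref{lem:tetra} i), $X'\to S$ is an inner fibration. We must show that every equivalence $e$ of $X'$ is marked.

A marked edge has a left inverse by (A3). This left inverse is marked by i), so it has a left inverse too. Thus marked edges are equivalences. Factor $e$ as a marked edge followed by an edge $v$ in a fibre. Then $v$ is an equivalence in $X'$, hence in its fibre \cite[2.4.1.5]{HTT}. So $v$ is marked, and $e$ is marked by (S1).
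\end{proof}

\section{The Grothendieck construction}

In this section we construct the adjunction and prove Theorem~\ref{thm:main}.

\begin{definition}
Let $P^n(i)$ be the nerve of the poset of subsets $T\subseteq[n]$ with minimum $i$. It maps to $\Delta^n$ by $T\mapsto\max T$. We mark the edges $T\subseteq T\cup\{j\}$ with $j\geq\max T$. All triangles are lean, and those over degenerate triangles are thin. For an enriched functor $F:\OO^n\to\V$, put
\[
M^nF=\Bigl(\coprod_i F(i)\otimes P^n(i)\Bigr)\Big/\bigl((a,U\cup T)\sim(U_*a,T)\bigr),
\]
where $a$, $U$, $T$ range over the simplices of $F(i)$, $\OO^n(i,j)$, $P^n(j)$. A monotone map $\theta:[m]\to[n]$ induces $M^m(\theta^*F)\to M^nF$ by $T\mapsto\theta(T)$. For $F\in\F_S$ and a simplicial set $A$ over $S$, we define
\[
M_AF=\colim_{\sigma:\Delta^n\to A}M^n(\sigma^*F).
\]
This is an object over $A$, which we also regard as an object over $S$.
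\end{definition}

The functor $M_S$ preserves colimits and tensors. It therefore has the enriched right adjoint
\[
\Gamma_S(X)(s)=\Map_S(P_S(s),X),\qquad\text{where}\quad P_S(s)=M_S\bigl(\C_S(s,-)\bigr).
\]
Every object of $\B_S$ is cofibrant, so $\Gamma_S$ preserves fibrations and trivial fibrations. Hence $M_S\dashv\Gamma_S$ is an enriched Quillen adjunction.

\begin{remark}\label{rem:cone}
Forget the decorations for a moment. Since $P^n(i)\cong\OO^{n+1}(i,n+1)$, a map $M_SF\to Y$ is the same as an extension of $F$ to $\mathfrak C[S*\{\infty\}]$ with value $Y$ at $\infty$. In particular,
\[
P_S(s)\cong\mathfrak C[S*\{\infty\}](s,\infty).
\]
The simplex $\Delta^n*\{\infty\}$ has boundary $\Delta^n\cup(\partial\Delta^n*\{\infty\})$. It follows that $M_{\partial\Delta^n}F\to M_{\Delta^n}F$ is a pushout of $F(0)\times\partial P^n(0)\to F(0)\times P^n(0)$, where $\partial P^n(0)$ is the boundary of the cube. Thus the colimit-preserving functor $A\mapsto M_AF$ also preserves monomorphisms.
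\end{remark}

\begin{remark}\label{rem:marked}
An edge $f:s\to t$ of $S$ gives a map $F(s)\otimes P^1(0)\to M_SF$. We call the image $a\to f_*a$ of $\{a\}\times P^1(0)$ a \emph{transport edge}. By the defining relation, every marked edge of $M_SF$ is the diagonal of a square $\mu\times P^1(0)$, for some $f$ and some marked edge $\mu$ of $F(s)$. It is therefore the composite of $\mu$ and a transport edge, through a lean triangle lying over a degenerate one.
\end{remark}

\subsection{The fibration generated by a point}

We first compute the values of $\Gamma_S$.

\begin{proposition}\label{prop:point}
The inclusion $\{s\}\to P_S(s)$ of the identity of $s$ is a trivial cofibration. Hence $\Gamma_S(X)(s)\to X_s$ is a trivial fibration for every fibrant $X$.
\end{proposition}

\begin{proof}
Let $w=(\sigma_1,\dots,\sigma_r)$ be a nonempty string in $S$ from $s$ to some $t$, and put $d=\sum_i\dim\sigma_i$. The cube of the string $(\sigma_1,\dots,\sigma_{r-1},\sigma_r*\infty)$ is a map
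\[
b_w:C_w\times\Delta^1\to P_S(s),
\]
where the last coordinate records whether a subset contains the last vertex of $\sigma_r$. Its face $C_w\times\{1\}$ is the cube of $(\sigma_1,\dots,\sigma_r,t*\infty)$. Every nondegenerate string from $s$ to $\infty$, other than $(s*\infty)$, has exactly one of these two forms. By Proposition~\ref{prop:DS}, every simplex outside $\{s\}$ thus comes from a unique nondegenerate $w$ and a unique simplex outside the open box
\[
E_w=\partial C_w\times\Delta^1\cup C_w\times\{0\}.
\]

Order the strings lexicographically by $(d,d-r)$, and refine this to a well-order. A face of $E_w$ either deletes a vertex, which lowers $d$, or cuts some $\sigma_i$ in two, which fixes $d$ and lowers $d-r$. If degenerate simplices appear, we replace them by their nondegenerate roots and discard those of dimension zero, which lowers $d$. So $b_w(E_w)$ lies in the union of $\{s\}$ and the earlier cubes. Hence $P_S(s)$ is built from $\{s\}$ by successively attaching $C_w\times\Delta^1$ along $E_w$.

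It suffices to lift $\{s\}\to P_S(s)$ against a fibration $X\to Y$ between fibrant objects. The edges $b_w(\{v\}\times\Delta^1)$ are transport edges, and every nondegenerate transport edge is itself one of the attached cubes. Apply Lemma~\ref{lem:box} to each box, pulled back along $\sigma_r$, with all triangles of $C_w$ thin. This gives a lift $g:P_S(s)\to X$ of simplicial sets which sends all triangles to lean ones and all transport edges to marked ones. It preserves thin triangles by (S2).

By Remark~\ref{rem:marked} and (S1), it remains to see that $g$ preserves the marked edges of each $\C_S(s,t)$. We apply Corollary~\ref{cor:local} i) to the two triangles of each of the following squares.
\begin{itemize}
\item Let $a$ be a vertex of $\C_S(s,t)$ and $\tau$ a thin triangle of $S$ starting at $t$. Three sides of $\{a\}\times P^2(0)$ are transport edges. So the fourth side $[\tau]a$ has marked image.
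\item Let $\mu$ be an edge of $\C_S(s,t)$ with marked image, and $f$ an edge of $S$ starting at $t$. The square $\mu\times P^1(0)$ shows that $f\mu$ has marked image.
\end{itemize}
Every marked edge of $\C_S(s,t)$ is an iterated composite, through triangles of $\C_S(s,t)$, of edges $f_k\cdots f_1[\tau]a$. We conclude by (S1).
\end{proof}

We borrow the following term from \cite[Section 5.3.4]{Ker}.

\begin{definition}
Let $F\in\F_S$ be fibrant. A \emph{scaffold} for $F$ is a morphism $M_SF\to X$, with $X$ fibrant, such that each map $F(s)=M_{\{s\}}F\to X_s$ is an equivalence.
\end{definition}

\begin{remark}\label{rem:scaffold}
A scaffold restricts to a scaffold $M_AF\to X|_A$ for every $A\to S$. By Proposition~\ref{prop:point}, a map $M_SF\to X$ with fibrant target is a scaffold if and only if its adjoint $F\to\Gamma_SX$ is a weak equivalence.
\end{remark}

\subsection{Straightening over a simplex}

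\begin{proposition}\label{prop:st}
Let $S$ be a scaled simplex and $F\in\F_S$ fibrant. Then $F$ has a scaffold, and every scaffold for $F$ is a weak equivalence.
\end{proposition}

\begin{proof}
Put $M=M_SF=M^nF$. The fibre of $P^n(i)$ over $k$ is $\OO^n(i,k)$, so the fibre of $M$ over $k$ is $F(k)$. Over $[0,k]$, the homotopies
\[
T\subseteq T\cup\{k\}
\]
respect the defining relation of $M$. They give a deformation retraction of $\ul M|_{\Delta^{[0,k]}}$ onto $F(k)$. Its components are the transport edges ending over $k$, and the retraction sends these to degenerate edges. By Lemma~\ref{lem:retract}, \emph{transport edges are locally coCartesian in $\ul M$}.

Choose a trivial cofibration from $\ul M$ to an $\infty$-bicategory $\ul X$. The map to $\Delta^n$ extends to $\ul X$, since the maximally scaled simplex is fibrant. Mark the locally coCartesian edges, and declare the lean triangles over thin triangles to be thin. This defines $X\in\B_S$, and $M\to X$ preserves markings by Remark~\ref{rem:marked}. By Remark~\ref{rem:full}, each $F(k)\to X_k$ is an equivalence.

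To see that $X$ is fibrant, we may check iii) and iv) of Proposition~\ref{prop:simplex} in $h\ul M\simeq h\ul X$. Transport edges give iii). By uniqueness of locally coCartesian arrows, it suffices to check iv) on transport edges. For $a\in F(i)$, the composite $(a,\{i\})\to(a,\{i,j\})\to(a,\{i,j,k\})$ equals the composite
\[
(a,\{i\})\to(a,\{i,k\})\to(a,\{i,j,k\}).
\]
The first of these arrows is a transport edge. If $ijk$ is thin, the second is marked in $F(k)$, hence invertible. This proves iv), so $M\to X$ is a scaffold.

Now let $u:M\to X$ be any scaffold. After factoring off a trivial fibration, we may assume that $u$ is a cofibration. It is an equivalence on fibres and sends transport edges to locally coCartesian edges. These edges identify every nonempty mapping object with one in a fibre, so $\ul M\to\ul X$ is a weak equivalence.

We show that $\Map_S(X,Y)\to\Map_S(M,Y)$ is a trivial fibration for fibrant $Y$. For a monomorphism $K\to L$ in $\V$, we must extend a map
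\[
K\otimes X\amalg_{K\otimes M}L\otimes M\to Y
\]
to $L\otimes X$. An extension $g:L\times\ul X\to\ul Y$ of scaled simplicial sets exists, because their model structure is Cartesian. Every vertex of $L\times\ul X$ is isomorphic to one of $L\times\ul M$, so $g$ lies over $S$. It preserves thin triangles by (S2). Finally, let $(\lambda,e)$ be a marked edge of $L\otimes X$. The arrow $e$ is isomorphic in $h\ul X$ to a transport edge $e'$. So $g(\lambda,e)$ is isomorphic in $h\ul Y$ to the marked edge $g(\lambda,e')$, and it is marked by Proposition~\ref{prop:simplex} ii).
\end{proof}

\subsection{The main theorem}

Let $S$ now be arbitrary, and let $F\in\F_S$ be fibrant.

\begin{proposition}\label{prop:we}
Every scaffold $M_SF\to X$ is a weak equivalence.
\end{proposition}

\begin{proof}
Consider the maps $M_AF\to X|_A$ in $\B_S$, for simplicial sets $A$ over $S$. Both sides preserve colimits and monomorphisms in $A$. The map is a weak equivalence for $A=\Delta^n$ by Proposition~\ref{prop:st}. Induction on skeleta and the gluing lemma give the same for all $A$.
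\end{proof}

\begin{proposition}\label{prop:exists}
The functor $F$ has a scaffold.
\end{proposition}

\begin{proof}
Over the $0$-skeleton take $\coprod_sF(s)$. We extend over one simplex at a time, leaving the part already constructed unchanged. At limit stages we take unions, which are fibrant by Corollary~\ref{cor:local} ii).

Suppose then that $S=S'\amalg_{\partial}\Delta$, where $\Delta=\Delta^n$ and $\partial=\partial\Delta^n$ with $n\geq1$, and that $M_{S'}F\to X'$ is a scaffold. Put $Z=X'|_\partial$. In $\B_\Delta$, choose a trivial cofibration with fibrant target
\[
Z\amalg_{M_\partial F}M_\Delta F\longrightarrow Y.
\]
The map $M_\partial F\to Z$ is a weak equivalence by Proposition~\ref{prop:we}. Hence so is $M_\Delta F\to Y$, by Remark~\ref{rem:cone} and left properness. Whether a fibrant replacement of $M_\Delta F$ is a scaffold does not depend on the replacement, since taking a fibre is right Quillen. So $M_\Delta F\to Y$ is a scaffold by Proposition~\ref{prop:st}. By Proposition~\ref{prop:we} and two-out-of-three, $Z\to Y|_\partial$ is then a trivial cofibration between fibrant objects of $\B_\partial$. It is therefore the inclusion of a strong deformation retract, for the marked interval $I\in\V$.

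Let $Y'\subseteq Y$ be the largest subobject with $Y'|_\partial=Z$. The deformation of $Y|_\partial$ and the constant homotopy on $Y'$ agree on $Z$. Since $Y$ is fibrant, they extend to a homotopy $I\otimes Y\to Y$ over $\Delta$, from the identity to some map $r$. As $r(Y|_\partial)\subseteq Z$, we have $r(Y)\subseteq Y'$. Thus $Y'$ is a retract of $Y$, and so it is fibrant.

Put $X=X'\amalg_ZY'$. Then $X|_{S'}=X'$ and $X|_\Delta=Y'$, so $X$ is fibrant by Corollary~\ref{cor:local} ii). The maps $M_{S'}F\to X'$ and $M_\Delta F\to Y\xrightarrow{r}Y'$ glue to a map $M_SF\to X$. It is a scaffold, since all vertices of $S$ lie in $S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Remark~\ref{rem:scaffold} and the last two propositions. Let $F$ be fibrant-cofibrant. It has a scaffold $M_SF\to X$, which is a fibrant replacement. So the derived unit $F\to\Gamma_SX$ is a weak equivalence. Now let $X$ be fibrant, and choose a trivial fibration $F\to\Gamma_SX$ with $F$ cofibrant. The derived counit $M_SF\to X$ is a scaffold, hence a weak equivalence. Thus $M_S\dashv\Gamma_S$ is a Quillen equivalence.

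The passage to $\infty$-bicategories uses two general facts about enriched model categories. First, evaluation gives an equivalence
\[
\mathrm{ev}:\Nsc(\F_S^\circ)\to\Fun(S,\Bicat),
\]
by the rectification theorem \cite[A.3.4.13]{HTT} and Theorem~\ref{thm:scaled}. Second, since all objects of $\V$ are cofibrant, $\B_S$ has an enriched fibrant replacement $\mathrm{id}\to R$ \cite[Section 13.2]{Rie}.

The functor $RM_S:\F_S^\circ\to\B_S^\circ$ is essentially surjective by the statement on the counit. It is fully faithful because the composite
\[
\Map(F,G)\to\Map_S(RM_SF,RM_SG)\xrightarrow{\simeq}\Map_S(M_SF,RM_SG)\cong\Map(F,\Gamma_SRM_SG)
\]
is induced by the derived unit. The enriched functor $\Gamma_S:\B_S^\circ\times\C_S\to\V^\circ$ induces a map $\Fib(S)\to\Fun(S,\Bicat)$. The derived unit identifies its composite with $\Nsc(RM_S)$ with $\mathrm{ev}$, so it is an equivalence.

Finally, a map $f:S'\to S$ induces maps $f_!P_{S'}(s)\to P_S(fs)$, and hence an enriched natural transformation $f^*\Gamma_S\to\Gamma_{S'}f^*$. These transformations are strictly compatible with composition in $f$. They are weak equivalences on fibrant objects by Proposition~\ref{prop:point}. This proves naturality in $S$.
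\end{proof}

\begin{corollary}\label{cor:fibrewise}
A morphism of $(0,1)$-fibrations is a weak equivalence if and only if it is an equivalence on every fibre.
\end{corollary}

\begin{proof}
The functor $\Gamma_S$ preserves and reflects weak equivalences between fibrant objects. Now apply Proposition~\ref{prop:point}.
\end{proof}

\section{Other straightening functors}

We end with the application announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Write $U_S$ for the right adjoint of $L_S$, and abbreviate $\Delta^0$ to $*$. Since $L_*M_*\simeq\mathrm{id}$, the functor $L_*$ is a left Quillen equivalence. For a vertex $t$ of $S$, base change gives $U_S(G)_t\cong U_*(G(t))$ and a natural map
\[
c:L_*(X_t)\to L_S(X)(t).
\]
It suffices to show that $c$ is a weak equivalence for fibrant $X$. Indeed, for fibrant $G$, a map $L_SX\to G$ is then a weak equivalence exactly when all maps $X_t\to U_*(G(t))$ are. By Corollary~\ref{cor:fibrewise}, this holds exactly when $X\to U_SG$ is a weak equivalence.

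By Theorem~\ref{thm:main}, $X$ receives a scaffold from a cofibrant $F$. So it is enough to treat the maps $L_*(F(t))\to L_S(M_SF)(t)$ for cofibrant $F$. Both sides preserve colimits and cofibrations. By cell induction we may take $F=K\times\C_S(s,-)$ with $K\in\V$. The source is then naturally equivalent to $K\times S(s,t)$. So is the target, by Proposition~\ref{prop:point} and base change along $s$. We obtain an endomorphism $\epsilon$ of the functor
\[
(K,(S,s,t))\longmapsto K\times S(s,t)
\]
between the underlying $\infty$-categories, and we claim that any such endomorphism is invertible.

For an $\infty$-category $A$, let $\Sigma A$ be the $(\infty,2)$-category with objects $0,1$ whose only nontrivial mapping object is $\Sigma A(0,1)=A$. Naturality for $\Sigma(S(s,t))\to S$ reduces the claim to endomorphisms of $(K,A)\mapsto K\times A$. Naturality for $K\to*$ and $A\to*$ gives $\epsilon_{K,A}\simeq\epsilon_{K,*}\times\epsilon_{*,A}$. Each factor is a component of an endomorphism of the identity functor of $(\infty,n)$-categories, for $n=2$ or $n=1$. Such an endomorphism fixes the boundary of each walking $k$-cell $C_k$ with $k\leq n$, by induction on $k$, and so is the identity on $C_k$. By naturality it acts as the identity on the spaces $\Map(C_k,-)$, and these detect equivalences.
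\end{proof}

\end{document}
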